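# Anticipating default contagion in large networks: mean-field limit, selection, and uniqueness by common noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jettkant and Søjmark introduced a particle system whose absorbing boundaries are conditional probabilities of future absorptions, and left its large-population limit open. We prove that, outside a countable set of parameter values, it converges to the greatest solution of the mean-field equation. At exceptional values propagation of chaos can fail. The convergence theorem allows heterogeneous networks, general dynamics and common noise. We also prove that an arbitrarily small one-dimensional common noise restores uniqueness of the limit equation. For Brownian particles with a bounded initial density and finite mean, this gives well-posedness and conditional propagation of chaos at every interaction strength.

## 1. The problem and previous results

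In the model of Jettkant and Søjmark [JS], bank $i$ has state $X^i_t=\xi_i+\sigma W^i_t$. It defaults at the first time $\tau_i$ at which
$$X^i_t\le \sum_{j=1}^N D_{ij}\,\mathbb P(\tau_j\le T\mid\mathcal F_t).$$
They prove existence and uniqueness for every finite $N$ [JS, Theorems 2.5 and 5.2]. The discrete predecessor [FS] can have several solutions.

For $D_{ij}=\alpha/N$, they argue formally [JS, §6] that *if* defaults decorrelate, the default fraction should tend to a solution of
$$p=F(p),\qquad F(p):=\mathbb P\Big(\min_{t\le T}(\xi+\sigma W_t)\le\alpha p\Big).\tag{1}$$
This equation can have several solutions. For example, it has at least three when $\xi$ is uniform on $[\alpha/3,2\alpha/3]$ and $\alpha$ is large. They leave convergence, decorrelation and the choice of solution open, and raise the possibility of a random discontinuous limit. I know of no later result on these questions.

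The closest results concern other models.

- For contagion through *past* defaults, [CRS] proves convergence to the minimal solution after a perturbation of the initial data. Uniqueness with common noise is proved in [LS] under weak feedback.
- For mean field games, noise is known to restore uniqueness when, for instance, it is infinite-dimensional [De], the state space is finite [BCCD], or the game is linear-quadratic [Fo].
- Selection by the $N$-player limit is proved for generic data in submodular potential games in [DJS]. Random limits at tangential equilibria of a stopping game appear in [NST].

These results do not cover a martingale boundary coupled through hitting times. Such a boundary has no evident modulus of continuity uniform in $N$, and very unlikely future events can influence it through iterated conditional expectations.

## 2. Setting and new results

### The finite system

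Let $(U,d)$ be a compact metric space of types. Let $\kappa:U^2\to[0,\infty)$ be continuous, with maximum $\bar\kappa$. Adding $\|\kappa(u,\cdot)-\kappa(u',\cdot)\|_\infty$ to the metric, we assume that $\kappa$ is 1-Lipschitz in its first variable. We also assume $\kappa(\cdot,v)\not\equiv0$ for every $v$. This can be arranged by adding an isolated type that no particle carries.

For each $N$, take a filtered probability space satisfying the usual conditions in which all martingales are continuous. It carries a Brownian motion $B$ and continuous adapted processes $\Xi^1,\dots,\Xi^N$. Fix deterministic types $u_i$ and a deterministic nonnegative matrix $D$. For $z\in\mathbb R$ and $\gamma\ge0$, put
$$X^i=z+\Xi^i+\gamma B.$$
For an $\mathcal F_T$-measurable $\zeta\in\{0,1\}^N$, let $Y_t=\mathbb E[\zeta\mid\mathcal F_t]$ and
$$(\Psi\zeta)_i=\mathbf 1\{X^i_t\le(DY_t)_i\text{ for some }t\le T\},\qquad H_t[\zeta](u)=\frac1N\sum_j\kappa(u,u_j)Y^j_t .$$
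A *solution* is a fixed point of $\Psi$. We assume:

**(A1)** $\nu_N=\frac1N\sum_i\delta_{(u_i,\Xi^i)}$ converges weakly, in probability, to a deterministic law $\nu$ on $U\times C[0,T]$.

**(A2)** $\displaystyle\varepsilon_N:=\sup_{y\in[0,1]^N}\frac1N\sum_i\Big|\sum_j\Big(D_{ij}-\frac{\kappa(u_i,u_j)}N\Big)y_j\Big|\to0.$

Condition (A2) is closeness in cut norm, and it allows sparse networks. Take $D_{ij}=A_{ij}/d_N$ with independent $A_{ij}\sim\mathrm{Bernoulli}(d_N\kappa(u_i,u_j)/N)$ and $d_N\to\infty$. Bernstein's inequality and a union bound over signs and over $y\in\{0,1\}^N$ give $\mathbb P(\varepsilon_N>\varepsilon)\le4^Ne^{-c(\varepsilon)Nd_N}$. So (A2) holds almost surely.

### The limit equation

A *barrier* is a continuous function $b_t(u)$ on $[0,T]\times U$ that is 1-Lipschitz in $u$. Put
$$\mathcal A(b)=\{(v,w):w_t\le b_t(v)\text{ for some }t\},\qquad \Lambda(b)(u)=\int_{\mathcal A(b)}\kappa(u,v)\,\nu(dv,dw).$$
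A *field* is a bounded nonnegative random barrier $H$ such that each $H_\cdot(u)$ is a martingale. It may live in any filtration in which $B$ is a Brownian motion. A field is a *solution at $z$* if
$$H_T=\Lambda(H-z-\gamma B),\tag{2}$$
and a *supersolution at $z$* if $\ge$ holds.

Section 3 shows that (2) has a greatest solution $H^z$, which is adapted to $B$ and nonincreasing in $z$. It also shows that the set
$$\mathcal E_\gamma=\{z:H^{z+}\ne H^z\},\qquad H^{z+}:=\lim_{z'\downarrow z}H^{z'},$$
is at most countable. When $\gamma=0$, $H^z$ is deterministic and constant in time. It is then the greatest solution $h^z$ of
$$h(u)=\int\kappa(u,v)\mathbf 1\{z+\min_tw_t\le h(v)\}\,\nu(dv,dw).$$

**Theorem 1 (common noise restores uniqueness).** Let $\gamma>0$.

(a) For every $\nu$ and every $z\notin\mathcal E_\gamma$, $H^z$ is the only solution of (2).

(b) Suppose $\nu$ is the law of $(v,(\xi+m(v)t+\sigma(v)W_t)_{t\le T})$, where $m,\sigma$ are bounded and $W$ is a Brownian motion independent of $(v,\xi)$. Suppose $\mathbb E|\xi|<\infty$ and $\xi$ has a uniformly bounded conditional density given $v$. Then $\mathcal E_\gamma=\varnothing$.

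**Theorem 2 (convergence and selection).** Let $\gamma\ge0$ and $z\notin\mathcal E_\gamma$. Let $\zeta^N$ be solutions of the finite systems, and assume one of the following:

1. $\zeta^N$ is the greatest solution.
2. $\gamma>0$.
3. $\gamma=0$ and $d\Xi^i=m_i(\Xi^i)dt+\sigma_i(\Xi^i)dW^i$, where the coefficients are Lipschitz, $\sigma_i>0$, and $(W^i)$ is a standard $N$-dimensional Brownian motion of the filtration.

Set $\bar\zeta_i=\mathbf 1\{X^i_t\le H^z_t(u_i)\text{ for some }t\}$. Then
$$\sup_{t,u}\big|H_t[\zeta^N](u)-H^z_t(u)\big|\to0\ \text{ in probability},\qquad\frac1N\sum_i\mathbb P(\zeta^N_i\ne\bar\zeta_i)\to0.\tag{3}$$
Moreover, if $z\notin\mathcal E_0$, any solutions of (2) with noise $\gamma\downarrow0$ converge to $h^z$, uniformly in probability.

If $B,\Xi^1,\dots,\Xi^N$ are independent, the $\bar\zeta_i$ are independent given $B$. So (3) is conditional propagation of chaos. In the setting of Theorem 1(b) it holds for every $z$, $\kappa$, $T$ and $\gamma>0$.

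The last theorem answers the questions of [JS]. Let $D_{ij}=\alpha/N$, let the $\xi_i$ be i.i.d. with law $\mu$, and put $\bar Y_t=\frac1N\sum_i\mathbb P(\tau_i\le T\mid\mathcal F_t)$. Let $p_+$ be the greatest solution of (1).

**Theorem 3 (the model of [JS]).**

(a) If $p_+=\sup\{p\in[0,1]:F(p)>p\}$, then $\sup_t|\bar Y_t-p_+|\to0$ in probability, and any fixed number of default events are asymptotically independent. For every $\mu$, this condition holds for all but countably many $\alpha$.

(b) If $F'(p_+)$ exists and is less than 1, then $\sqrt N\sup_t|\bar Y_t-p_+|$ is tight.

(c) For $\sigma=T=1$, there are $\alpha$ and a two-point law $\mu$ such that
$$\mathbb P(\bar Y_0\ge p_+)\ge\tfrac12,\qquad\liminf_N\mathbb P\big(\bar Y_0\le p_+-\tfrac1{2\alpha}\big)>0.49 .$$
In this example defaults do not decorrelate.

We do not classify the limits at all exceptional parameters.

**Method and credit.** We approximate $\Lambda$, uniformly over all barriers, by a function of finitely many crossing events. The error is absorbed by a shift of $z$. Shifts are used in this spirit in [FP] and [CRS], and Frankel and Pauzner [FP] showed that Brownian shocks can remove multiplicity in a coordination game. Section 4 develops the cascade and the sudden-drop argument of [JS]. Step 2 of Section 6 builds an evident event in the sense of Monderer and Samet [MS].

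## 3. Preliminaries

"W.h.p." means with probability tending to one. For uniformly bounded sequences of fields, write $H^n\preceq G^n$ if $\sup_{t,u}(H^n-G^n)^+\to0$ in probability. Doob's inequality on a finite net of $U$ gives three facts.

- **(F1)** $H^n\preceq G^n$ whenever $(H^n_T(u)-G^n_T(u))^+\to0$ in probability for each $u$.
- **(F2)** If $H^n\preceq G^n$ and $\liminf\mathbb E[H^n_0(u)-G^n_0(u)]\ge0$ for each $u$, then $\sup_{t,u}|H^n-G^n|\to0$ in probability.
- **(F3)** A bounded monotone sequence of fields converges uniformly, almost surely, to a field.

Define $\mathcal A^\circ$ and $\Lambda^\circ$ like $\mathcal A$ and $\Lambda$, but with the strict inequality $w_t<b_t(v)$. If $b^n\downarrow b$ uniformly, then $\mathcal A(b^n)\downarrow\mathcal A(b)$. If $b^n\uparrow b$, then $\mathcal A^\circ(b^n)\uparrow\mathcal A^\circ(b)$. Also $\mathcal A(b-\eta)\uparrow\mathcal A^\circ(b)$ as $\eta\downarrow0$.

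Define $B$-adapted fields by $H^{(0)}=\bar\kappa$, $G^{(0)}=0$ and
$$H^{(n+1)}_T=\Lambda(H^{(n)}-z-\gamma B),\qquad G^{(n+1)}_T=\Lambda^\circ(G^{(n)}-z-\gamma B).$$
The first sequence decreases to a solution $H^z$. The second increases to a field $G^z$ with $G^z_T=\Lambda^\circ(G^z-z-\gamma B)$. Thus $G^z$ is a supersolution at every $z'>z$. By induction, every solution at $z$ lies between $G^z$ and $H^z$.

The map $z\mapsto H^z$ is nonincreasing. It is left-continuous, because the decreasing limit of $H^y$ as $y\uparrow z$ is a solution at $z$. Passing to the increasing limit shows that $H^{z+}$ is a supersolution at every $z'>z$. If $z\in\mathcal E_\gamma$, the deterministic monotone function $y\mapsto H^y_0(u)$ jumps at $z$ for some $u$ in a fixed countable dense set. Hence $\mathcal E_\gamma$ is at most countable.

In the same way, $\Psi^n\mathbf 1$ decreases to the greatest solution of the finite system (compare [JS, Proposition 2.7]). Every finite solution lies between $\Psi^n\mathbf 0$ and $\Psi^n\mathbf 1$.

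**Lemma 4 (finitely many crossings suffice).** For each $\eta>0$ there is a finite set $Q$ with the following properties. Each $q\in Q$ has a type $v_q$, a level $\ell_q$, and intervals $J_q\subset I_q\subset[0,T]$, with $J_q$ closed and nondegenerate and $I_q$ relatively open. Put
$$E_q=\{(v,w):\sup_{I_q}w+d(v,v_q)<\ell_q\},\qquad E_S=\bigcup_{q\in S}E_q,\qquad g_S(u)=\int_{E_S}\kappa(u,v)\,d\nu,$$
$$S(b)=\{q:b_t(v_q)>\ell_q\text{ for some }t\in J_q\}.$$
The sets $E_q$ are open, and for every barrier $b$:

(i) if $t\in I_q$ and $b_t(v_q)\ge\ell_q$, then $w_t\le b_t(v)$ for all $(v,w)\in E_q$;

(ii) $\Lambda(b-\eta)\le g_{S(b)}+\eta$.

*Proof.* Openness is clear, and (i) follows from the Lipschitz property of $b$.

Choose a compact $\mathcal W\subset C[0,T]$ with $\nu(U\times\mathcal W)\ge1-\eta/\bar\kappa$. Cover $[0,T]$ by finitely many nondegenerate closed intervals $J$. Take them so short that each lies in a relatively open interval $I$ on which paths in $\mathcal W$ oscillate by at most $\eta/5$. Let $Q$ consist of all combinations of such a pair $(J,I)$, a point of a finite $\eta/5$-net of $U$, and a level in $(\eta/5)\mathbb Z$ of modulus at most $\sup_{\mathcal W}\|w\|_\infty+\eta$.

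Suppose $w\in\mathcal W$ and $w_t\le b_t(v)-\eta$. Choose $q$ with $t\in J_q$, $d(v,v_q)\le\eta/5$ and $\ell_q-w_t\in(2\eta/5,3\eta/5]$. Then $(v,w)\in E_q$, and $b_t(v_q)\ge w_t+4\eta/5>\ell_q$. This proves (ii). ∎

## 4. A comparison principle

Let $Q$ be finite, with intervals $J_q\subset I_q$ as in Lemma 4. Let $\mathcal I\supset Q$ be finite, and let $g:2^Q\to[0,\infty)^{\mathcal I}$ be nondecreasing. Vector inequalities are coordinatewise. Fix the transition semigroup of a continuous Markov process $R$ in $\mathbb R^Q$ with two properties.

- **(M1)** The semigroup preserves bounded continuous functions, and it preserves bounded nonincreasing Borel functions.
- **(M2)** If $x<y$ in every coordinate, $h>0$ and $q\in Q$, then $\mathbb P_x(R_s\le y\text{ for all }s\le h,\ R^q_h<0)>0$.

Both hold for $R^q=x_q+\gamma B$ with $\gamma>0$. They also hold for the independent diffusions in case 3 of Theorem 2, by continuous dependence on the starting point, one-dimensional comparison and the support theorem.

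**Proposition 5.** There is a deterministic function $V:\mathbb R^Q\to\mathbb R^{\mathcal I}$ with the following properties. Let $M$ be a bounded continuous $\mathbb R^{\mathcal I}$-valued martingale, in any filtration in which $R$ is Markov with the given semigroup.

(a) Let $\overline S=\{q:R^q_t\le M^q_t\text{ for some }t\in I_q\}$. If $M_T\ge g(\overline S)$, then $M_0\ge V(R_0)$.

(b) Let $\eta>0$ and $\underline S=\{q:R^q_t+\eta<M^q_t\text{ for some }t\in J_q\}$. If $M_T\le g(\underline S)$, then $M_0\le V(R_0)$.

*Proof.* In this proof, stopping times take values in $[0,T)\cup\{\infty\}$.

*Excessive majorants.* We use a classical construction from optimal stopping. Call $\psi(t,x)$ *admissible* if it is bounded, nonnegative, lower semicontinuous, nonincreasing in $x$, and zero for $t\ge T$. Put
$$\psi_0=\psi,\qquad\psi_{n+1}(t,x)=\sup_{s\in\mathbb Q,\ s\ge0}\mathbb E_x\psi_n(t+s,R_s),\qquad\hat\psi=\sup_n\psi_n .$$
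Then $\hat\psi\ge\psi$, and $\hat\psi$ is admissible by (M1). We need two properties.

**(P1)** If $\tau\le\rho$, then $\mathbb E[\hat\psi(\rho,R_\rho)\mathbf 1_{\rho<\infty}\mid\mathcal F_\tau]\le\hat\psi(\tau,R_\tau)$ on $\{\tau<\infty\}$.

Indeed, $\hat\psi(t,R_t)$ is a supermartingale along the grid $\tau+2^{-n}\mathbb N_0$. Stop it at the first grid time at or after $\rho$. Then let $n\to\infty$, using lower semicontinuity and Fatou's lemma.

**(P2)** Let $L$ be a bounded continuous real martingale. Suppose that for each $t\le T$, $L_t\ge\psi(t,R_t)$ a.s. on $\{\tau\le t\}$. Then $L_\tau\ge\hat\psi(\tau,R_\tau)$ on $\{\tau<\infty\}$.

Indeed, the hypothesis passes from $\psi_n$ to $\psi_{n+1}$ by conditional expectation, so it holds for $\hat\psi$. Now let $t\downarrow\tau$ through the rationals.

*Construction.* Write $S+q=S\cup\{q\}$. Set $V_Q\equiv g(Q)$. By downward induction on $S$, define for $q\notin S$
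$$O_{S,q}=\{(t,x):t\in I_q,\ t<T,\ x_q<V^q_{S+q}(t,x)\},$$
and then, coordinatewise,
$$\psi_S=\max_{q\notin S}\,(V_{S+q}-g(S))\mathbf 1_{O_{S,q}},\qquad V_S=g(S)+\hat\psi_S .$$
Inductively, $O_{S,q}$ is open and stable under decreasing $x$, and each coordinate of $\psi_S$ is admissible. Put $V=V_\varnothing(0,\cdot)$.

*Proof of (a).* Note that $M\ge0$. We prove by downward induction on $S$ that, for every stopping time $\tau$,
$$S\subset\overline S\text{ on }\{\tau<\infty\}\quad\Longrightarrow\quad M_\tau\ge V_S(\tau,R_\tau)\text{ on }\{\tau<\infty\}.\tag{4}$$
The hypothesis gives $M_t\ge g(S)$ on $\{\tau\le t\}$. This settles $S=Q$.

For general $S$, fix $t<T$ and $q\notin S$, and let $\Gamma=\{\tau\le t,\ (t,R_t)\in O_{S,q}\}$. We claim that $R^q_t\le M^q_t$ a.s. on $\Gamma$.

Suppose not. Since $O_{S,q}$ is open and stable under decreasing $x$, there are rational $h>0$ and $y$ such that
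$$[t,t+h]\times\{x\le y\}\subset O_{S,q}$$
and $\Gamma'=\Gamma\cap\{R^q_t>M^q_t,\ R_t<y\}$ has positive probability. On $\Gamma'$, let $\theta$ be the first time in $[t,t+h]$ at which $R^q=M^q$. Set $\theta=\infty$ off $\Gamma'$, or if there is no such time.

On $\{\theta<\infty\}$ we have $S+q\subset\overline S$. The induction hypothesis gives there
$$R^q_\theta=M^q_\theta\ge V^q_{S+q}(\theta,R_\theta),$$
so $(\theta,R_\theta)\notin O_{S,q}$. But by (M2), with positive probability $\Gamma'$ occurs, $R\le y$ throughout $[t,t+h]$, and $R^q_{t+h}<0\le M^q_{t+h}$. On that event continuity forces $\theta<\infty$, and $(\theta,R_\theta)\in O_{S,q}$. This contradiction proves the claim.

Hence $S+q\subset\overline S$ on $\Gamma$. Apply the induction hypothesis to the stopping time equal to $t$ on $\Gamma$ and $\infty$ elsewhere. It gives $M_t\ge V_{S+q}(t,R_t)$ on $\Gamma$. Thus $M_t-g(S)\ge\psi_S(t,R_t)$ on $\{\tau\le t\}$, and (P2) proves (4). Taking $S=\varnothing$ and $\tau=0$ gives (a).

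*Proof of (b).* Let $\rho_q=\inf\{t\in J_q:R^q_t+\eta<M^q_t\}$. Then $q\in\underline S$ exactly when $\rho_q<\infty$. In that case, continuity and the assumptions on $J_q$ give $\rho_q\in J_q$, $\rho_q<T$ and $R^q_{\rho_q}<M^q_{\rho_q}$.

We prove by downward induction on $S$ that
$$\min_{q\notin S}\rho_q\ge\tau\text{ on }\{\tau<\infty\}\quad\Longrightarrow\quad M_\tau\le V_S(\tau,R_\tau)\text{ on }\{\tau<\infty\}.$$
The case $S=Q$ is clear. Otherwise put $\rho=\tau\vee\min_{q\notin S}\rho_q$ and work on $\{\tau<\infty\}$.

If $\rho=\infty$, then $\underline S\subset S$, so $M_T\le g(S)$. If $\rho=\rho_q<\infty$ with $q\notin S$, the induction hypothesis gives $M_\rho\le V_{S+q}(\rho,R_\rho)$. Since $R^q_\rho<M^q_\rho$, this forces $(\rho,R_\rho)\in O_{S,q}$. In both cases,
$$M_{\rho\wedge T}\le g(S)+\psi_S(\rho,R_\rho)\mathbf 1_{\rho<\infty}.$$
Optional sampling and (P1) complete the induction. Taking $S=\varnothing$ and $\tau=0$ gives (b). ∎

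**Corollary 6.** Let $\gamma>0$ and $z<z'$. Every supersolution $\overline H$ at $z$ satisfies $\overline H_0\ge H^{z'}_0$ a.s.

*Proof.* Take $0<\eta\le(z'-z)/3$ and $Q$ from Lemma 4. Let $\mathcal I=Q\sqcup\{0\}$, with $v_0\in U$ arbitrary. Put $g^a(S)=g_S(v_a)$ for $a\in\mathcal I$, and $R^q=\ell_q+z+\gamma B$.

By Lemma 4(i), Proposition 5(a) applies to $M^a=\overline H(v_a)$.

Next take $M^a=H^{z'}(v_a)-\eta$ and $b=H^{z'}-z'-\gamma B+\eta$. Lemma 4(ii) gives $M_T\le g(S(b))$. If $b_t(v_q)>\ell_q$, then
$$M^q_t>R^q_t+z'-z-2\eta\ge R^q_t+\eta .$$
So $S(b)\subset\underline S$, and Proposition 5(b) applies.

Together these give $H^{z'}_0(v_0)-\eta\le V^0(R_0)\le\overline H_0(v_0)$. Let $\eta\downarrow0$. ∎

## 5. Proof of Theorem 1

**(a)** The field $G^z$ is a supersolution at every $z'>z$. Corollary 6 therefore gives $G^z_0\ge H^{z+}_0$. If $z\notin\mathcal E_\gamma$, the nonnegative martingales $H^z(u)-G^z(u)$ start at zero. Hence
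$$G^z=H^z\qquad(\gamma>0,\ z\notin\mathcal E_\gamma).\tag{5}$$
Every solution lies between these two fields.

**(b)** Fix $z$ and put $G=H^{z+}$. We restart $G$ at a small time $h$ and restore the horizon by Brownian scaling. This costs a shift of order $\sqrt h$, which the common noise supplies with probability independent of $h$.

Let $0<h\le\min(1,T/2)$, $\lambda=\sqrt{1-h/T}$ and $s(t)=h+\lambda^2t$. For $t\in[0,T]$, put
$$\tilde G_t=G_{s(t)},\qquad\tilde B_t=\frac{B_{s(t)}-B_h}\lambda,\qquad\tilde W_t=\frac{W_{s(t)}-W_h}\lambda,\qquad\xi'=\frac{\xi+\sigma(v)W_h}\lambda .$$
Let $\Lambda'$ be the functional $\Lambda$ built from the paths $\xi'+m(v)t+\sigma(v)\tilde W_t$. With $\xi$ in place of $\xi'$, the same construction gives $\Lambda$ itself.

First, uniformly over barriers $b$,
$$\Lambda'(b)\ge\Lambda(b)-C\sqrt h.\tag{6}$$
Indeed, the two hitting events are $\{\xi'\le\ell\}$ and $\{\xi\le\ell\}$, where $\ell=\max_t(b_t(v)-m(v)t-\sigma(v)\tilde W_t)$ depends only on $(v,W)$. Also $|\xi'-\xi|\le C_1(h|\xi|+|W_h|)$. By the moment and density bounds,
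$$\mathbb P(\xi\le\ell<\xi')\le\mathbb P(|\xi|>h^{-1/2})+\mathbb P\big(0\le\ell-\xi\le C_1(\sqrt h+|W_h|)\big)=O(\sqrt h).$$

Next, $G$ is a supersolution at $z+h$. A path lies at or below the corresponding barrier at time $s(t)$ exactly when
$$\xi'+m(v)\frac{s(t)}\lambda+\sigma(v)\tilde W_t\le\frac{\tilde G_t(v)-z-h-\gamma B_h}\lambda-\gamma\tilde B_t .$$
Here $\tilde G/\lambda\ge\tilde G$, $s(t)/\lambda=t+O(h)$ and $(z+h)/\lambda=z+O(h)$. For $L>0$, let $\Gamma_h=\{\gamma B_h\le-L\sqrt h\}$. On $\Gamma_h$, these estimates and (6) give
$$\tilde G_T\ge\Lambda\big(\tilde G-z+L\sqrt h-Ch-\gamma\tilde B\big)-C\sqrt h,$$
with $C>0$ independent of $h$ and $L$.

Choose $L=3C$. Use the measure $\mathbb P(\cdot\mid\Gamma_h)$, the filtration $(\mathcal F_{s(t)})$ and its Brownian motion $\tilde B$. Then $\tilde G+C\sqrt h$ is a supersolution at $z-C\sqrt h$. By Corollary 6,
$$G_h+C\sqrt h\ge H^z_0\quad\text{a.s. on }\Gamma_h .$$
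The probability of $\Gamma_h$ is positive and independent of $h$. As $h\downarrow0$, $G_h$ converges a.s. to the deterministic function $G_0$. Hence $G_0\ge H^z_0$. Since $G\le H^z$ and both are martingales, $G=H^z$. ∎

## 6. Proof of Theorem 2

### Step 1. One iteration, and the upper bound

For each $N$, let $\zeta$ be any $\mathcal F_T$-measurable element of $\{0,1\}^N$. By (A2), the martingales $(DY_t)_i-H_t[\zeta](u_i)$ have terminal values whose average modulus is at most $\varepsilon_N$. Doob's inequality gives, for every $\delta>0$,
$$\mathbb E\,\frac1N\#\Big\{i:\sup_t\big|(DY_t)_i-H_t[\zeta](u_i)\big|>\delta\Big\}\le\frac{\varepsilon_N}\delta.\tag{7}$$

By (A1) and Strassen's theorem, w.h.p. there is a coupling of $\nu_N$ and $\nu$ under which $d(v,v')+\|w-w'\|_\infty\le\delta$ outside mass $\delta$. If one member of such a close pair lies in $\mathcal A(b)$, the other lies in $\mathcal A(b+\delta)$. This holds for all barriers $b$ simultaneously.

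Combine this with (7) and the uniform continuity of $\kappa$. For each $\eta>0$ we get, w.h.p.,
$$\Lambda(b-\eta)-\eta\le H_T[\Psi\zeta]\le\Lambda(b+\eta)+\eta,\qquad b=H[\zeta]-z-\gamma B.\tag{8}$$
As $\eta\downarrow0$, $\Lambda(b+\eta)\downarrow\Lambda(b)$ and $\Lambda(b-\eta)\uparrow\Lambda^\circ(b)$ for every barrier. Induction using (8) and (F1) therefore gives, for each fixed $n$,
$$H[\Psi^n\mathbf 1]\preceq H^{(n)},\qquad G^{(n)}\preceq H[\Psi^n\mathbf 0].$$
Letting $n\to\infty$, every sequence of solutions satisfies
$$G^z\preceq H[\zeta^N]\preceq H^z.\tag{9}$$
Together with (5), this proves the first limit in (3) in case 2.

### Step 2. The lower bound for the greatest solution

Let $\zeta^N$ be the greatest solution. We show that, for every $z$ and $\gamma\ge0$,
$$H^{z+}\preceq H[\zeta^N].\tag{10}$$
The plan is to propose a set of defaults and then prune it until it justifies itself.

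*The proposal.* Fix $\eta>0$ and put
$$\delta=\eta/\bar\kappa,\qquad H=H^{z+6\eta},\qquad b=H-z-5\eta-\gamma B .$$
Take $Q$ from Lemma 4. Since $H_T=\Lambda(b-\eta)$, we have $H_T\le g_{S(b)}+\eta$.

Arrange the $K=|Q|$ stopping times $T\wedge\inf\{t\in J_q:b_t(v_q)>\ell_q\}$ in order as $\rho_1\le\dots\le\rho_K$. The number $K$ does not depend on $N$. Put $\chi_i=\mathbf 1\{(u_i,\Xi^i)\in E_{S(b)}\}$. By Lemma 4(i),
$$\chi_i=1\quad\Longrightarrow\quad X^i_{\rho_k}\le H_{\rho_k}(u_i)-5\eta\ \text{ for some }k.\tag{11}$$
There are finitely many sets $E_S$, and they are open. By the portmanteau theorem and a finite net of $U$, the event
$$A_{K+1}=\{H_T[\chi]\ge H_T-2\eta\text{ on }U\}$$
has probability tending to one.

*Pruning scenarios.* For $k=K,\dots,1$, define
$$C_k=\{\mathbb P(A_{k+1}\mid\mathcal F_{\rho_k})\ge1-\delta\},\qquad A_k=C_k\cap A_{k+1}.$$
Markov's inequality gives $\mathbb P(A_k^c)\le(1+1/\delta)\mathbb P(A_{k+1}^c)$. Since $K$ is fixed, $A:=A_1$ has probability tending to one.

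For each $k$ we have $A=C_1\cap\dots\cap C_k\cap A_{k+1}$, and $C_1,\dots,C_k\in\mathcal F_{\rho_k}$. Hence $\mathbb P(A\mid\mathcal F_{\rho_k})\ge1-\delta$ on $A$. With $\chi^0=\chi\mathbf 1_A$, it follows that
$$H_{\rho_k}[\chi^0]\ge\mathbb E[(H_T-2\eta)\mathbf 1_A\mid\mathcal F_{\rho_k}]\ge H_{\rho_k}-3\eta\quad\text{on }A.\tag{12}$$

*Pruning particles.* Set $\chi^{n+1}=\chi^0\wedge\Psi\chi^n$, and take $N$ so large that $K\varepsilon_N/\eta\le\delta$. We claim that for all $n$,
$$\frac1N\sum_i(\chi^0_i-\chi^n_i)\le\delta\quad\text{a.s.}\tag{13}$$
This is trivial for $n=0$, and it is trivial off $A$. Suppose it holds for $n$. Then (12) gives $H_{\rho_k}[\chi^n]\ge H_{\rho_k}-4\eta$ on $A$. Apply (A2) pathwise at each of the $K$ times $\rho_k$. On $A$, all but at most $KN\varepsilon_N/\eta\le\delta N$ indices $i$ satisfy
$$\big(D\,\mathbb E[\chi^n\mid\mathcal F_{\rho_k}]\big)_i\ge H_{\rho_k}(u_i)-5\eta\quad\text{for every }k.$$
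By (11), these indices have $\chi^{n+1}_i=\chi^0_i$. This proves (13).

By monotonicity, $\chi^n\le\Psi^n\mathbf 1$, and $\Psi^n\mathbf 1\downarrow\zeta^N$. So (13) gives $H_T[\zeta^N]\ge H_T^{z+6\eta}-3\eta$ on $A$. Letting $\eta\downarrow0$ and using (F1) proves (10). With (9), this settles case 1.

### Step 3. Arbitrary solutions in case 3

Fix $u\in U$ and $z'>z$. Let $\zeta'$ be the greatest solution of the finite system at $z'$. Apply Proposition 5 with
$$Q=\{1,\dots,N\},\qquad I_q=J_q=[0,T],\qquad R=z+\Xi,\qquad g^i(S)=\sum_{j\in S}D_{ij},$$
and one extra coordinate $g^0(S)=\frac1N\sum_{j\in S}\kappa(u,u_j)$. Part (a) applies to the martingale $(DY,H(u))$ built from $\zeta^N$. Part (b), with $\eta<z'-z$, applies to the one built from $\zeta'$. Hence $H_0[\zeta^N](u)\ge H_0[\zeta'](u)$.

By (10), $\liminf_N\mathbb EH_0[\zeta^N](u)\ge H^{z'+}_0(u)$. Let $z'\downarrow z$, and conclude from (9) and (F2).

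### Step 4. Individual defaults

Let $b=H^z-z-\gamma B$. For $z'>z$ we have $H^{z'}_T\le\Lambda^\circ(b)\le\Lambda(b)=H^z_T$. Since $z\notin\mathcal E_\gamma$, it follows that $\Lambda^\circ(b)=\Lambda(b)$. No $\kappa(\cdot,v)$ vanishes identically, so $\nu(\mathcal A(b)\setminus\mathcal A^\circ(b))=0$ a.s.

By (7), the first limit in (3), and the coupling of Step 1, w.h.p. the fraction of indices with $\zeta^N_i\ne\bar\zeta_i$ is at most
$$\nu\big(\mathcal A(b+\eta)\setminus\mathcal A(b-\eta)\big)+\eta .$$
This tends to zero a.s. as $\eta\downarrow0$, which proves the second limit in (3).

### Step 5. Vanishing noise

Let $\gamma_k\downarrow0$, and write $H^{y,k}$ for the greatest solution of (2) at $y$ with noise $\gamma_k$. Fix $y$ outside the countable set $\mathcal E_0\cup\bigcup_k\mathcal E_{\gamma_k}$.

Choose deterministic $(u_i,\Xi^i)$ satisfying (A1), and put $D_{ij}=\kappa(u_i,u_j)/N$. By case 1, we can choose $N_k\uparrow\infty$ so that the field of the greatest $N_k$-particle solution with noise $\gamma_k$ differs from $H^{y,k}$ by $o(1)$ in probability. After absorbing $\gamma_kB$ into $\Xi^i$, these same systems satisfy (A1) and (A2) with $\gamma=0$. Case 1 then shows that $H^{y,k}\to h^y$.

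Now let $H$ be any solution at $z\notin\mathcal E_0$ with noise $\gamma_k$. For $y<z<y'$ outside the countable set, we have $H\le H^{y,k}$, and $H_0\ge H^{y',k}_0$ by Corollary 6. Let $k\to\infty$ and then $y,y'\to z$. Continuity of $y\mapsto h^y$ at $z$ and (F2) finish the proof. ∎

## 7. Proof of Theorem 3

The solution of [JS] is $\lim_n\Psi^n\mathbf 1$, so it is exchangeable. Write
$$f(x)=\mathbb P\Big(\min_{t\le T}\sigma W_t\le x\Big)=2\Phi\Big(\frac{x\wedge0}{\sigma\sqrt T}\Big),$$
where $\Phi$ is the standard normal distribution function. A superscript $*$ denotes a running maximum.

### Part (a)

Take $U$ to be a point and $\kappa=\alpha$. Then $h^z/\alpha$ is the greatest fixed point of $p\mapsto F(p-z/\alpha)$. If $F(p)>p$, continuity gives $h^z/\alpha\ge p$ for small $z>0$. So the stated condition implies $0\notin\mathcal E_0$. Theorem 2 and exchangeability give both conclusions.

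For the last assertion, let $k(x)=\mathbb Ef(x-\xi)>0$. Then $\alpha p_+=x(\alpha):=\max\{x\ge0:\alpha k(x)\ge x\}$, which is nondecreasing in $\alpha$. If $\alpha'<\alpha$, then $\alpha k(x(\alpha'))>x(\alpha')$. Hence the condition holds at every continuity point of $x(\cdot)$.

### An exact lower bound

**Lemma 7.** Let $F_N(p)=\frac1N\sum_if(\alpha p-\xi_i)$. If $p\in[0,1]$ and $F_N(p)\ge p$, then $\bar Y_0\ge p$.

*Proof.* Condition on $(\xi_i)$. Call a functional $\varphi$ of $W=(W^i)$ *decreasing* if $\varphi(W+k)\le\varphi(W)$ a.s. for each Cameron–Martin path $k$ with nondecreasing coordinates. Conditioning on $\mathcal F_t$ preserves this property. By induction, the coordinates of $\Psi^n\mathbf 1$ are decreasing.

Let $\bar Y^n=\bar Y^n_0+\sum_i\int Z^i\,dW^i$ be the martingale closed by their average. Differentiating the Cameron–Martin formula in the direction $\dot k=e_i\mathbf 1_{[s,t]}$ gives
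$$\mathbb E\Big[\int_s^tZ^i_r\,dr\,\Big|\,\mathcal F_s\Big]=\mathbb E\big[\bar Y^n_T(W^i_t-W^i_s)\mid\mathcal F_s\big]\le0 .$$
Thus $Z^i\le0$ a.e., and the martingale $X^i-\alpha\bar Y^n$ has quadratic variation at least $\sigma^2T$ at time $T$. By the Dambis–Dubins–Schwarz theorem, it reaches $(-\infty,0]$ with probability at least $f(\alpha\bar Y^n_0-\xi_i)$.

Hence $\bar Y^{n+1}_0\ge F_N(\bar Y^n_0)$. Since $\bar Y^0_0=1$, induction gives $\bar Y^n_0\ge p$ for all $n$. ∎

### Part (b)

We have $F(p)<p$ on $(p_+,1]$ and $F'(p_+)<1$. So there are $c\in(0,1)$ and $x_0\in(0,p_+)$ with
$$F(p)\le p_++(1-c)(p-p_+)^+\ \text{ on }[0,1],\qquad F(p_+-x)\ge p_+-x+cx\ \text{ on }[0,x_0].$$
Let $\delta_N$ be the Kolmogorov distance between the empirical and true laws of the i.i.d. variables $\min_tX^i_t$. The Dvoretzky–Kiefer–Wolfowitz inequality gives $\|\delta_N\|_r=O(N^{-1/2})$ for each finite $r$.

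Since $\bar Y_T\le F(\bar Y^*_T)+\delta_N$, Doob's inequality gives
$$\|(\bar Y_T-p_+)^+\|_r\le(1-c)\frac r{r-1}\|(\bar Y_T-p_+)^+\|_r+\|\delta_N\|_r .$$
Taking $r>1/c$ shows that $\mathbb E(\bar Y_T-p_+)^+=O(N^{-1/2})$.

By Lemma 7 and Hoeffding's inequality, $\mathbb P(\bar Y_0<p_+-x)\le e^{-2Nc^2x^2}$ for $x\le x_0$. So $\mathbb E\bar Y_T\ge p_+-O(N^{-1/2})$. Together these bounds give $\mathbb E|\bar Y_T-p_+|=O(N^{-1/2})$, and Doob's maximal inequality proves (b).

### Part (c)

The idea is to place an atom exactly at the boundary of the greatest equilibrium.

*Parameters.* For $x\ge0$,
$$\mathbb P(x+W_t>t\text{ for all }t\le1)=\Phi(x-1)-e^{2x}\Phi(-x-1).$$
This function is increasing and has positive derivative at $0$. It is therefore at least $c_0x$ on $[0,1]$, for some $c_0\in(0,1)$.

Put $\alpha=48/c_0$, $\delta=10^{-4}$ and $\varepsilon=\delta/\sqrt N$. Choose $L>\alpha$ so large that $\phi(p)=f(\alpha p-L)$ satisfies $\phi\le\delta^2$ and $\phi'\le1/16$ on $[0,1]$. Let $p_*$ solve $p=\frac12+\frac12\phi(p)$, and set
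$$a=\alpha p_*,\qquad\mu=\tfrac12\delta_a+\tfrac12\delta_L .$$
For $p\ge p_*$ we have $F(p)=\frac12+\frac12\phi(p)$. Hence $p_+=p_*$.

Let $\theta$ be the fraction of particles starting at $a$. If $\theta\ge1/2$, then $F_N(p_+)\ge p_+$, so $\bar Y_0\ge p_+$ by Lemma 7. This event has probability at least $1/2$.

The event $\{1/3\le\theta\le1/2-34\varepsilon\}$ has limiting probability $\Phi(-68\delta)>0.49$. Condition on initial positions in this event. All estimates below are uniform in those positions. Call an event *overwhelming* if its complement has probability $O(e^{-c\sqrt N})$ for some $c>0$.

*The particles starting at $L$.* Put
$$\Gamma(p)=\theta+\frac1N\#\{i:\xi_i=L,\ \min_tX^i_t\le\alpha p\}.$$
Its mean $\theta+(1-\theta)\phi(p)$ is an increasing contraction, whose value at $p_+$ is at most $p_+-17\varepsilon$. So its fixed point satisfies $\hat p\le p_+-17\varepsilon$. Let $M_t=\mathbb E[\Gamma(\hat p)\mid\mathcal F_t]-\hat p$, so that $M_0=0$. The following events are overwhelming.

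- $\Omega_1$: $\Gamma(p)-\Gamma(\hat p)\le\varepsilon+(p-\hat p)/4$ for all $p\in[\hat p,1]$. The increment over a length $x=2^k\varepsilon$ has mean at most $x/16$. By Chernoff's bound it exceeds $x/8$ with probability at most $e^{-Nx/48}$. Sum over $k\ge0$ and use monotonicity.
- $\Omega_2$: $\mathbb P(\Omega_1^c\mid\mathcal F_t)\le\varepsilon^2$ for all $t$. This follows from Doob's inequality.
- $\Omega_3$: $|M_t|\le\varepsilon+t/(4\alpha)$ for all $t$. On $[0,1/2]$, the explicit hitting probability has bounded spatial derivative, so $\langle M\rangle_t\le Ct/N$ and the exponential martingale inequality applies. On $[1/2,1]$, use Hoeffding's exponential moment bound for $M_1$ and Doob's inequality.

Let $S_t$ be $1/N$ times the conditional expected number of survivors among the particles starting at $a$. The martingale $\Pi=\bar Y+S$ satisfies $\bar Y\le\Pi\le1$ and $\Pi_1\le\Gamma(\Pi^*_1)$. So the submartingale $\Delta=(\Pi-\hat p)^+$ satisfies
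$$\Delta_1\le\tfrac14\Delta^*_1+R,\qquad R=|M_1|+\varepsilon+\mathbf 1_{\Omega_1^c}.$$
Write $\|\cdot\|_{2,t}$ for the conditional $L^2$ norm given $\mathcal F_t$. The conditional Doob inequality gives
$$\|\Delta_1\|_{2,t}\le\tfrac14\big(\Delta^*_t+2\|\Delta_1\|_{2,t}\big)+\|R\|_{2,t}.$$
Since $\Delta_t\le\|\Delta_1\|_{2,t}$, it follows that $\Delta^*_t\le4\sup_{s\le t}\|R\|_{2,s}$.

The indicators in $\Gamma(\hat p)$ are conditionally independent, so $\operatorname{Var}(M_1\mid\mathcal F_t)\le(|M_t|+\delta^2)/N$. Thus $\|M_1\|_{2,t}\le|M_t|+\varepsilon$ for large $N$. On $\Omega_2\cap\Omega_3$ we obtain $\Delta_t\le16\varepsilon+t/\alpha$. Using $\hat p\le p_+-17\varepsilon$ and $\alpha\ge1$, this gives
$$\alpha\bar Y_t\le a+t-G_t\quad\text{for all }t,\qquad G_t:=\varepsilon+\alpha S_t .\tag{14}$$

*The particles starting at $a$.* Let $\underline G=\min_tG_t\ge\varepsilon$. When (14) holds, such a particle survives if $\underline G+W^i_t>t$ for all $t$.

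Apply Chernoff's bound at the points $2^k\varepsilon\le1$. It shows that the following event is overwhelming: for every $x\ge\varepsilon$, at least $c_0(x\wedge1)N/12$ of these particles satisfy $x+W^i_t>t$ on $[0,1]$. By the choice of $\alpha$, we therefore have $G_1\ge4(\underline G\wedge1)$ on an overwhelming event.

Doob's inequality for the submartingale $1/G\le1/\varepsilon$ now gives
$$\|1/\underline G\|_2\le2\|1/G_1\|_2\le\tfrac12\|1/\underline G\|_2+\tfrac12+o(1).$$
Hence $1/G_0\le\|1/\underline G\|_2\le1+o(1)$. At $t=0$ both sides of (14) are deterministic under our conditioning, so $\alpha\bar Y_0\le a-1+o(1)$. This proves the second bound in (c).

Finally, $\operatorname{Var}\bar Y_1\ge\operatorname{Var}\bar Y_0$ stays bounded away from zero. By exchangeability,
$$\operatorname{Var}\bar Y_1=\operatorname{Cov}(\mathbf 1_{\tau_1\le1},\mathbf 1_{\tau_2\le1})+O(1/N).$$
So defaults do not decorrelate. ∎
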